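# A short proof of the decomposition theorem for smash products of Chang complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Pan determined which smash products of two indecomposable $\mathbf A_n^2$-complexes split, and how. We give a short proof that computes no homotopy group of any such product. The splittings come from one elementary matrix and one retraction, and indecomposability comes from one argument in homology. One assertion of the original theorem is false: $C_r\wedge C^s$ is decomposable when $r=s$. We determine its decomposition and prove every other assertion as stated.

## 1. Introduction

We work with spectra, and return to spaces at the end. Let $\eta:S^1\to S^0$ be the Hopf map. The parameters $r,s,r',s',u$ are positive integers. Let $M_r$ be the Moore spectrum, with cofibre sequence
$$S^0\xrightarrow{2^r}S^0\xrightarrow{i}M_r\xrightarrow{q}S^1 .$$
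The four *Chang complexes* are defined by the matrix
$$\begin{pmatrix}2^r&\eta\\0&2^s\end{pmatrix}:S^0\vee S^1\longrightarrow S^0\vee S^1. \tag{1}$$
Its cofibre is $C_r^s$. The cofibre of its first row is $C_r$, that of its second column is $C^s$, and that of $\eta$ is $C_\eta$. Equivalently, $C_r^s$ is the cofibre of $i\eta q:M_s\to M_r$. Throughout, $\wedge$ binds more tightly than $\vee$.

**Theorem.**

**(A)** The following are indecomposable: $M_u\wedge C_\eta$; $C_\eta\wedge Y$ for every Chang complex $Y$; $C_r\wedge C_{r'}$; $C^s\wedge C^{s'}$; and $C_r\wedge C^s$ for $r\ne s$. In contrast,
$$C_r\wedge C^r\simeq S^2\vee C_\eta\wedge C_r^r .$$

**(B)** $M_u\wedge C_r$ and $M_u\wedge C^r$ are indecomposable if $u>r$. Both are equivalent to $\Sigma M_u\vee M_u\wedge C_\eta$ if $u\le r$.

**(C)**
$$M_u\wedge C_r^s\simeq\begin{cases}
C_r^s\vee\Sigma C_r^s,& u>r,s,\\
\Sigma M_u\vee M_u\wedge C_r,& r<u\le s,\\
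\Sigma M_u\vee M_u\wedge C^s,& s<u\le r,\\
\Sigma M_u\vee\Sigma M_u\vee M_u\wedge C_\eta,& u\le r,s.
\end{cases}$$

**(D)** $C_u\wedge C_r^s$ and $C^u\wedge C_r^s$ are indecomposable except in the following cases:
$$\begin{aligned}
C_u\wedge C_r^s\simeq C^u\wedge C_r^s&\simeq\Sigma C_r^s\vee C_\eta\wedge C_r^s &&\text{if } u\ge r,s,\\
C_u\wedge C_r^s&\simeq\Sigma C_s^r\vee C_\eta\wedge C_s^s&&\text{if } u=s<r,\\
C^u\wedge C_r^s&\simeq\Sigma C_s^r\vee C_\eta\wedge C_r^r&&\text{if } u=r<s.
\end{aligned}$$

**(E)** Put $X=C_r^s$ and $X'=C_{r'}^{s'}$. If $s\ge r,r',s'$, then
$$X\wedge X'\simeq\begin{cases}
\Sigma X\vee\Sigma X\vee C_\eta\wedge X,& s=s'=r'>r,\\
\Sigma X\vee C_{r'}\wedge X,& s=s'>r'>r,\\
\Sigma X\vee C^{s'}\wedge X,& s=r'>s'>r,\\
\Sigma X'\vee\Sigma X'\vee C_\eta\wedge X',& s\ge r\ge r',s',\\
\Sigma X'\vee\Sigma C_{s'}^{r'}\vee C_\eta\wedge C_r^r,& s\ge r'>s'=r,\\
\Sigma X'\vee C_r\wedge X',&\text{otherwise.}
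\end{cases}$$
If $r\ge r',s'$ and $r>s$, then
$$X\wedge X'\simeq\begin{cases}
\Sigma X\vee\Sigma X\vee C_\eta\wedge X,& r=r'=s'>s,\\
\Sigma X\vee C^{s'}\wedge X,& r=r'>s'>s,\\
\Sigma X\vee C_{r'}\wedge X,& r=s'>r'>s,\\
\Sigma X'\vee\Sigma X'\vee C_\eta\wedge X',& r>s\ge r',s',\\
\Sigma X'\vee\Sigma C_{s'}^{r'}\vee C_\eta\wedge C_s^s,& r\ge s'>r'=s,\\
\Sigma X'\vee C^s\wedge X',&\text{otherwise.}
\end{cases}$$

The corresponding statements hold for spaces when each factor has its bottom cell in dimension $n\ge3$.

To obtain the notation of [ZP], apply $\Sigma^6$ to each formula. There $M_{2^u}^k=\Sigma^kM_u$ and $C_r^{k,s}=\Sigma^{k-2}C_r^s$, and similarly for the other Chang complexes.

### Previous work

Chang [Ch] showed that for $n\ge 3$ every finite $(n-1)$-connected complex of dimension at most $n+2$ is a wedge of spheres, Moore spaces and Chang complexes. Products of two Moore spaces are classical. Wu [Wu] proved that $M_1\wedge C_\eta$ and $C_\eta\wedge C_\eta$ are indecomposable.

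The theorem above, apart from the correction below, is due to Zhu and Pan [ZP, Theorem 1.1]. Theirs is the only earlier proof I know. In the hard cases they decompose both the codimension-one skeleton of the product and its quotient by the bottom cell. They then determine the top attaching map by computing homotopy and cohomotopy groups, using $\pi_3(S^0)$ and the Baues–Schmidt tables of maps between Chang complexes [Ba]. Those tables were later rederived by Li [Li].

### A correction

Theorem 1.1 of [ZP] asserts that $C_r\wedge C^s$ is indecomposable for all $r,s$. This case is among those left to a "similar" argument in [ZP, Theorem 4.1], and it fails for $r=s$.

Indeed, $C^r\simeq\Sigma^2DC_r$, where $D$ is Spanier–Whitehead duality. The composite
$$S^0\to C_r\wedge DC_r\to S^0$$
of coevaluation and evaluation has degree equal to the Euler characteristic of $C_r$ [DP], which is $1-1+1=1$. So $S^2$ is a wedge summand of $C_r\wedge C^r$. Section 5 proves this again independently and identifies the complement.

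### What is new

Besides the correction, the contribution is the proof, which has three steps.

1. On $C_r^s$, multiplication by $2^{\max(r,s)}$ is divisible by $\eta$. One row or column operation on (1) then gives all the splittings outside an exceptional family (§3).
2. Every indecomposability statement about two Chang complexes reduces to the vanishing of $H_2$ of a summand (§4).
3. In the exceptional family, $C_\eta\wedge C_s^s$ is a retract because it is indecomposable. The complement is read off from homology (§5).

Two ingredients are taken from [ZP] and reproved here. One is to split off a summand when an entry of the smashed attaching map can be made zero. The other is to constrain summands with $Sq^4$ and $Sq^2$. The analysis of skeleta, quotients and top attaching maps in [ZP], and the tables of maps, are not needed.

## 2. Conventions and standard facts

We omit suspension signs on maps. Multiplication by $\eta$ commutes with all maps, and signs do not matter since $2\eta=0$. Besides general stable homotopy theory [Ad], we use three classical facts.

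**(F1)** We have $\pi_1M_r=\{0,i\eta\}$. The self-map $2^r$ of $M_r$ is zero for $r\ge2$, and equals $i\eta q$ for $r=1$ [AT].

**(F2)** The ring spectrum $MU$ has a cell structure with only even-dimensional cells, whose 2-skeleton is $C_\eta$ and whose bottom cell is the unit [Ad]. In particular, $1_{MU}\wedge\eta=0$.

**(F3)** Duality preserves wedges, smash products and indecomposability of finite spectra, and it transposes attaching matrices. Thus $\Sigma DM_u\simeq M_u$. The functor $\Sigma^2D$ fixes $C_\eta$ and interchanges $C_r\leftrightarrow C^r$ and $C_r^s\leftrightarrow C_s^r$.

## 3. The splitting mechanism

Say that a spectrum $X$ *has property $T(t,v)$* if there is a map $\theta:X\to\Sigma X$ with
$$2^t\,1_X=\eta\theta,\qquad 2^v\theta=0 .$$
This implies $2^{t+1}1_X=0$, so for any larger $t$ we may take $\theta=0$. Hence **$T(t,v)$ implies $T(t',v')$ whenever $(t',v')\ge(t,v)$ in lexicographic order.**

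**Lemma 1.** If $X$ has property $T(t,v)$, then:

(a) $C_t\wedge X\simeq C^t\wedge X\simeq\Sigma X\vee C_\eta\wedge X$;

(b) $C_v^t\wedge X\simeq\Sigma X\vee C_v\wedge X$ and $C_t^v\wedge X\simeq\Sigma X\vee C^v\wedge X$;

(c) $M_u\wedge X\simeq X\vee\Sigma X$ for $u>t$.

*Proof.* The product of a Chang complex with $X$ is the cofibre of its attaching matrix smashed with $X$. Consider the automorphism
$$L=\begin{pmatrix}1&0\\-\theta&1\end{pmatrix}$$
of $X\vee\Sigma X$. We have
$$\begin{pmatrix}2^t&\eta\end{pmatrix}L=\begin{pmatrix}0&\eta\end{pmatrix},\qquad
L\begin{pmatrix}\eta\\2^t\end{pmatrix}=\begin{pmatrix}\eta\\0\end{pmatrix},$$
$$L\begin{pmatrix}2^v&\eta\\0&2^t\end{pmatrix}=\begin{pmatrix}2^v&\eta\\0&0\end{pmatrix},\qquad
\begin{pmatrix}2^t&\eta\\0&2^v\end{pmatrix}L=\begin{pmatrix}0&\eta\\0&2^v\end{pmatrix}.$$
Taking cofibres gives (a) and (b). Part (c) holds because $2^u1_X=0$. ∎

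**Lemma 2.** $M_u$ has property $T(u,1)$, and $C_r^s$ has property $T(\max(r,s),\min(r,s))$.

*Proof.* For $M_u$, by (F1), take $\theta=0$ if $u\ge2$ and $\theta=iq$ if $u=1$.

Now let $X=C_r^s$. Property $T$ is preserved by duality and suspension, so we may assume $r\le s$.

*Step 1: the map $2^s1_X$ is divisible by $\eta$.* Since $1_{MU}\wedge i\eta q=0$, we have
$$MU\wedge X\simeq MU\wedge M_r\ \vee\ MU\wedge\Sigma M_s .$$
By (F1) and (F2), $2^s$ kills the identity of both summands. So it kills $[X,MU\wedge X]$.

The spectrum $(MU/C_\eta)\wedge X$ has no cells below dimension 4, and $X$ has dimension 2. Hence $[X,C_\eta\wedge X]\to[X,MU\wedge X]$ is injective, and $2^s$ kills $[X,C_\eta\wedge X]$ too. The exact sequence
$$[X,\Sigma X]\xrightarrow{\eta}[X,X]\longrightarrow[X,C_\eta\wedge X]$$
now gives $\theta$ with $\eta\theta=2^s1_X$.

*Step 2: one can arrange $2^r\theta=0$.* Use the cofibre sequence
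$$M_s\xrightarrow{i\eta q}M_r\xrightarrow{j}X\xrightarrow{p}\Sigma M_s\xrightarrow{i\eta q}\Sigma M_r. \tag{2}$$
The pinch map $\tau=qp$ generates $[X,S^2]$, and $2^s\tau=0$. Let $c:S^1\to X$ be the inclusion of the sphere $S^1$ in the target of (1), so that $pc=i$.

By cellular approximation, $p\theta:X\to\Sigma^2M_s$ factors through the bottom cell. So $p\theta=k\,i\tau=p(k\,c\tau)$ for some integer $k$. By (2),
$$\theta=jg+k\,c\tau\qquad\text{for some }g:X\to\Sigma M_r .$$
By (F1), $2^rg$ is either $0$ or $i\eta qg$. Since $qg$ is a multiple of $\tau$, the latter is a multiple of $(i\eta q)p:X\to\Sigma M_r$, which vanishes by (2). So $2^rg=0$. If $r=s$, it follows that $2^r\theta=0$.

Suppose $r<s$. Then $s\ge2$, so in $[X,\Sigma M_s]$ we have
$$0=2^sp=\eta\,p\theta=k\,(i\eta q)p .$$
If $k$ were odd, then by (2) the self-map $i\eta q$ of $M_s$ would equal $\varphi\, i\eta q$ for some $\varphi:M_r\to M_s$. The element $\varphi i\in\pi_0M_s=\mathbb Z/2^s$ is killed by $2^r$, so it is divisible by 2. Hence $\varphi i\eta=0$. But the self-map $i\eta q$ is nonzero, because $Sq^2$ acts nontrivially on its cofibre $C_s^s$.

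Thus $k$ is even, $\eta\theta=\eta jg$, and we may replace $\theta$ by $jg$. ∎

## 4. Indecomposability

Write $H_*$ for integral homology and $h_*$ for mod 2 homology. There is a natural exact sequence
$$0\to H_k/2\to h_k\xrightarrow{\beta}H_{k-1}[2]\to0, \tag{3}$$
where $G[2]$ is the subgroup of $G$ killed by 2. All the homology groups below are finitely generated and have no odd torsion, so $H_k/2=0$ implies $H_k=0$.

Let $Sq^k_*$ be the transpose of $Sq^k$, acting on $h_*$, and put $P=Sq^2_*$.

Call the cells of a Chang complex $Y$, when present, $a,b,c,d$. They have dimensions $0,1,1,2$, and
$$\partial b=2^ra,\qquad\partial c=0,\qquad \partial d=2^sc,\qquad Pd=a .$$
Thus $C_r$ lacks $c$, $C^s$ lacks $b$, and $C_\eta$ lacks both. Terms involving absent cells are omitted.

The first factor of our products will be $C_u$, $C_\eta$ or $M_u$. Call its $k$-cell $x_k$, so that $\partial x_1=2^ux_0$, $\partial x_2=0$ and $Px_2=x_0$. We write $x_ky$ for $x_k\otimes y$.

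**Lemma 3.** $M_u\wedge C_\eta$ is indecomposable, and so is $M_u\wedge C_r$ for $u>r$.

*Proof.* The nonzero integral homology groups are cyclic 2-groups. They are $H_0$, generated by $x_0a$; $H_2$, generated by $x_0d$; and, in the second case, $H_1$, generated by $x_1a-2^{u-r}x_0b$. In a splitting $U\vee V$, each of these groups lies wholly in one summand. Say $H_2$ lies in $U$.

Then $x_0d\in h_2U$, and $x_1d\in h_3U$ by (3). So $P(x_0d)=x_0a$ and $P(x_1d)=x_1a$ lie in $h_*U$. These include the reductions mod 2 of the remaining generators. Hence all the integral homology lies in $U$, and $V\simeq *$. ∎

Now let $Z=X\wedge Y$, where $X$ is $C_\eta$ or $C_u$, and $Y$ is any Chang complex. Since $Sq^1_*x_2=0$ and $Sq^1_*c=0$, the Cartan formula gives
$$\begin{gathered}
Sq^4_*(x_2d)=x_0a,\qquad P(x_2d)=x_0d+x_2a,\\
P(x_0d)=P(x_2a)=x_0a,\qquad P(x_1c)=0 .
\end{gathered}\tag{4}$$
It also gives $P(x_2y)=x_0y$ for $y\in h_1Y$, and $P(x_1d)\equiv x_1a$ modulo $x_0\otimes h_1Y$. Therefore
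$$P:h_3Z\to h_1Z\ \text{ is bijective and maps }\ x_2\otimes h_1Y\ \text{ onto }\ x_0\otimes h_1Y. \tag{5}$$

**Lemma 4.** The following are indecomposable:

(i) $C_\eta\wedge Y$ for every Chang complex $Y$, and $C_u\wedge C_r$;

(ii) $C_u\wedge C^s$ and $C_u\wedge C_r^s$ for $u<s$;

(iii) $C_u\wedge C^s$ for $s<u$, and $C_u\wedge C_r^s$ for $s<u<r$.

*Proof.* Let $Z\simeq U\vee V$ be one of these products. As $h_0Z$ is one-dimensional, we may assume $h_0V=0$. Then $h_4V=0$ by the $Sq^4_*$ formula in (4). So $H_0V=H_4V=0$ and $x_2d\in h_4U$.

*It suffices to prove $H_2V=0$.* The rational homology of $Z$ lies in even degrees, so $H_3V$ is a finite 2-group. It vanishes by (3), because $h_4V=0$. If also $H_2V=0$, then $h_3V=0$ by (3), and $h_1V=0$ by (5). Thus $H_*V=0$ and $V\simeq*$.

Next, $P$ vanishes on $h_2V$, so neither $x_0d$ nor $x_2a$ lies in $h_2V$. Their sum $P(x_2d)$ lies in $h_2U$. Hence
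$$h_2V\cap\langle x_0d,\,x_2a\rangle=0. \tag{6}$$

The subspace $H_2V/2\subset h_2V$ consists of reductions of integral cellular 2-cycles of $Z$. The boundaries of the 2-cells are
$$\partial(x_2a)=0,\quad\partial(x_0d)=2^sx_0c,\quad\partial(x_1c)=2^ux_0c,\quad\partial(x_1b)=2^ux_0b-2^rx_1a .$$
So the 2-cycles are spanned by $x_2a$ and
$$z=\begin{cases}x_0d&\text{in case (i)},\\ x_0d-2^{s-u}x_1c&\text{in case (ii)},\\ 2^{u-s}x_0d-x_1c&\text{in case (iii)}.\end{cases}$$
In cases (i) and (ii), $z$ reduces to $x_0d$. Then (6) gives $H_2V/2=0$, as required.

In case (iii) we have
$$H_2V/2\subset\langle x_2a,\,x_1c\rangle\cap\ker P=\langle x_1c\rangle .$$
So the projection of $[z]$ to $H_2V$ generates $H_2V/2$. This projection is killed by $2^s$, because $2^sz=\partial(x_1d)$. It therefore generates $H_2V$, and
$$2^sH_2V=0 .$$

Since $H_0V=0$, every class in $h_1V$ is the reduction of an integral cycle. In an integral 1-cycle the coefficient of $x_1a$ is even: we have $\partial(x_1a)=2^ux_0a$ and $\partial(x_0c)=0$, while $x_0b$, if present, has boundary $2^rx_0a$ with $r>u$. So $h_1V\subset x_0\otimes h_1Y$, and (5) gives $h_3V\subset x_2\otimes h_1Y$.

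Now $\beta(x_2c)=0$ and, if $b$ is present, $\beta(x_2b)=2^{r-1}[x_2a]$ with $r-1\ge s$. Since $H_2V$ is a direct summand of $H_2Z$,
$$H_2V[2]=\beta(h_3V)\subset H_2V\cap2^sH_2Z=2^sH_2V=0 .$$
As $H_2V$ is a 2-group, it is zero. ∎

## 5. The exceptional splittings

**Lemma 5.** Let $W=C_\eta\wedge C_s^s$ and $r>s$. Then
$$C_s\wedge C^s\simeq S^2\vee W,\qquad C_s\wedge C_r^s\simeq\Sigma C_s^r\vee W .$$

*Proof.* By Lemmas 2 and 1(a), both $C_s^s\wedge C^s$ and $C_s\wedge C_s^s$ are equivalent to $\Sigma C_s^s\vee W$. The inclusion of $W$ and the projection onto $W$ are isomorphisms on $h_0$. So are the following three maps:

- the map $C_s^s\to C_s$ collapsing the sphere $c$;
- the inclusion $C^s\to C_r^s$;
- an extension $C_r^s\to C_s^s$ of the inclusion $C^s\to C_s^s$, which exists because $2^r$ kills $\pi_0C_s^s$.

Hence the composite
$$f:\ W\to C_s^s\wedge C^s\to C_s\wedge C^s\to C_s\wedge C_r^s\to C_s\wedge C_s^s\to W$$
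is the identity on $h_0W=\mathbb Z/2$.

We apply Fitting's argument. The ring $[W,W]$ is finite, since it is finitely generated as a group and is killed by $2^{s+1}$. So some positive power of $f$ is idempotent, and this power is nonzero on $h_0$. Idempotents of spectra split, and $W$ is indecomposable by Lemma 4(i). So this power is the identity, and $f$ is an equivalence. Consequently
$$C_s\wedge C^s\simeq N\vee W,\qquad C_s\wedge C_r^s\simeq N'\vee W$$
for some $N$ and $N'$.

Put $G=\mathbb Z/2^s$. The Künneth formula gives the following groups, all others being zero.

| | $H_0$ | $H_1$ | $H_2$ | $H_3$ |
|---|---|---|---|---|
| $W$ | $G$ | $G$ | $G$ | $G$ |
| $C_s\wedge C^s$ | $G$ | $G$ | $G\oplus\mathbb Z$ | $G$ |
| $C_s\wedge C_r^s$ | $G$ | $G\oplus G$ | $G\oplus\mathbb Z/2^r$ | $G$ |

So $N$ has the homology of $S^2$, and $N\simeq S^2$.

The only homology of $N'$ is $H_1=\mathbb Z/2^s$ and $H_2=\mathbb Z/2^r$. Its homology decomposition exhibits $\Sigma^{-1}N'$ as the cofibre of a map $M_r\to M_s$ that is zero on $H_0$. Such a map vanishes on the bottom cell, so it is $0$ or $i\eta q$ by (F1). By (5), $P$ acts nontrivially on $h_3N'$, so the map is $i\eta q$. Thus $N'\simeq\Sigma C_s^r$. ∎

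## 6. Proof of the theorem

**(A)** The indecomposability statements are Lemmas 3 and 4, with (F3) for $C^s\wedge C^{s'}$. The splitting is in Lemma 5.

**(B)** For $u>r$, use Lemma 3 and (F3). For $u\le r$, the spectrum $M_u$ has property $T(r,1)$ by Lemma 2, and Lemma 1(a) applies.

**(C)** The first line is Lemma 1(c) with $X=C_r^s$. If $u\le s$, then $M_u$ has property $T(s,r)$. If $u\le r$, it has property $T(r,s)$. So Lemma 1(b) gives the second and third lines and, together with (B), the fourth.

**(D)** By (F3) it suffices to treat $C_u\wedge C_r^s$. If $u\ge r,s$, use Lemmas 2 and 1(a). If $u=s<r$, use Lemma 5. Otherwise $u<s$ or $s<u<r$, and Lemma 4 applies.

**(E)** The second list follows from the first by duality. So assume $s\ge r,r',s'$, and put $t=\max(r',s')$ and $v=\min(r',s')$.

Suppose $(s,r)\ge(t,v)$ lexicographically. Then $X'$ has property $T(s,r)$, and Lemma 1(b) gives
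$$X\wedge X'\simeq\Sigma X'\vee C_r\wedge X' .$$
This is the sixth line. The fourth and fifth lines also fall under this case, and follow by applying (D) to $C_r\wedge X'$.

Otherwise $s=t$ and $r<v$, which is exactly the union of the conditions in the first three lines. Then $X$ has property $T(s,v)$, and $X'$ is $C_v^s$ or $C_s^v$. Lemma 1(b) gives the second and third lines. When $v=s$, a further application of Lemma 1(a) gives the first.

**Spaces.** For $n=3$, both sides of each equivalence are 5-connected complexes of dimension at most 10. By the Freudenthal theorem, each stable equivalence is represented by a map of spaces. That map is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. Suspending gives the equivalences for larger $n$.

Finally, in a nontrivial wedge decomposition of a simply connected complex, both summands have nonzero reduced homology. Such a decomposition stays nontrivial stably, so stable indecomposability implies indecomposability as a space. ∎

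## References

[Ad] J. F. Adams, *Stable Homotopy and Generalised Homology*, University of Chicago Press, 1974.

[AT] S. Araki and H. Toda, Multiplicative structures in mod $q$ cohomology theories I, *Osaka J. Math.* 2 (1965), 71–115.

[Ba] H.-J. Baues, On homotopy classification problems of J. H. C. Whitehead, in *Algebraic Topology, Göttingen 1984*, Lecture Notes in Math. 1172, Springer, 1985.

[Ch] S.-C. Chang, Homotopy invariants and continuous mappings, *Proc. Roy. Soc. London Ser. A* 202 (1950), 253–263.

[DP] A. Dold and D. Puppe, Duality, trace, and transfer, in *Proceedings of the International Conference on Geometric Topology (Warsaw, 1978)*, PWN, 1980, 81–102.

[Li] P. Li, The homotopy classification of based maps between $\mathbf A_n^2$-complexes, arXiv:2008.03049.

[Wu] J. Wu, Homotopy theory of the suspensions of the projective plane, *Mem. Amer. Math. Soc.* 162 (2003), no. 769.

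[ZP] Z. Zhu and J. Pan, The decomposability of smash product of $\mathbf A_n^2$-complexes, arXiv:1606.00624. All references here, including the correction, are to the arXiv text. A journal version appeared in *Homology Homotopy Appl.* 19 (2017).
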